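\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\eproof}{\hfill$\Box$\medskip}
\newcommand{\wb}{\mbox{\sc wait-broad}}

\begin{document}

\title{\bf Deterministic Broadcast in Unknown Radio Networks in
$O(n\log n\log\log\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an {\em unknown} radio network the nodes must communicate without any
information about the topology. {\em Broadcasting} is the task of delivering a
message from a source to every node. Clementi, Monti and Silvestri proved that
deterministic broadcasting takes $\Omega(n\log D)$ time-slots on directed networks
with $n$ nodes and eccentricity $D$. As a function of $n$, the best upper bound
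has been $O(n\log n\log\log n)$ since De Marco's work of 2008.

We give a deterministic protocol that completes broadcasting in
$O(n\log n\log\log\log n)$ time-slots on every directed network, even if $n$ is not
known. This reduces exponentially the ratio between the upper and the lower bound
when $D=n^{\Omega(1)}$. In our protocol an informed node does not relay the message
at once. It first uses deliberate collisions to certify that none of its
in-neighbors started transmitting too long ago. The analysis rests on a new
combinatorial object, the {\em jointly selective schedule}.
\end{abstract}

\section{Introduction}

\subsection{Radio networks}

We use the model of \cite{BGI92,CMS01}. A {\em radio network} is a directed graph
with $n$ nodes, which have distinct labels in $[N]=\{1,\ldots,N\}$. Unless $N$ is
mentioned, $N=n$. Time is divided into synchronous {\em time-slots}, and in each of
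them a node may transmit or listen. A listening node receives a transmission if and
only if exactly one of its in-neighbors transmits. There is no collision detection:
two or more simultaneous transmissions cannot be told from silence.

The network is {\em unknown}, so a node does not even know its neighbors. In a
deterministic protocol, its action depends only on its label, on the number of the
time-slot, and on what it has received. We say explicitly when $n$ and $N$ are also
available.

In the {\em broadcast} operation a {\em source} holds a message, and every node is
reachable from the source. A protocol {\em completes} broadcasting when all nodes
have received the message, and {\em terminates} when all nodes have stopped. It is
{\em non-spontaneous} if no node other than the source transmits before it has
received something. We write $D$ for the eccentricity and $\Delta$ for the maximum
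in-degree. Logarithms are to base 2, and inside asymptotic bounds they are taken to
be at least 1.

\subsection{Previous results}

\noindent{\bf Lower bounds.}
An $\Omega(D\log n)$ bound appears in \cite{BD97,CGGPR02}. Clementi, Monti and
Silvestri \cite{CMS01} showed that, for every deterministic protocol and every
$D\le n/6$, some directed network requires $\Omega(n\log D)$ time-slots. This is
still the best lower bound in terms of $n$ and $D$.

\medskip
\noindent{\bf Upper bounds.}
The same paper gives, for every fixed $\alpha>0$, a protocol with completion time
$O(D\Delta\log(n/\Delta)\log^{1+\alpha}n)$ in which the nodes know only their labels.
This is nearly optimal for $D\Delta\le n$, but it exceeds $n^2$ in the worst case.

The first subquadratic bound for arbitrary networks was $O(n^{11/6})$
\cite{CGGPR02}. Chrobak, G\k{a}sieniec and Rytter \cite{CGR02} obtained
$O(n\log^2n)$, which was refined to $O(n\log n\log D)$ by Kowalski and Pelc
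\cite{KP04} and to $O(n\log^2D)$ by Czumaj and Rytter \cite{CR06}. De Marco
\cite{DM10} then obtained $O(n\log n\log\log n)$. Czumaj and Davies obtained
$O(n\log D\log\log(D\Delta/n))$ when the parameters are known \cite{CD18a}, and
$O(n\log N\log\log n)$ when they are not \cite{CD18b}. In the worst case both bounds
coincide with De Marco's. The resulting $\log\log n$ gap is still reported as the
state of the art in \cite{WC26}.

\subsection{Our results}

Our main result (Theorem~\ref{thm:main}) is a non-spontaneous deterministic protocol
that, given $n$ and $N$, completes broadcasting and terminates in
\[
O(n\log N\log\log\log n)
\]
time-slots on every directed network. For polynomially bounded labels, completion
time $O(n\log n\log\log\log n)$ is also achieved without knowledge of $n$, $D$ or
$\Delta$ (Theorem~\ref{thm:blind}). A faster leader election protocol follows
(Corollary~\ref{cor:leader}). The table compares the worst-case bounds for broadcasting.

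\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Lower bound & $\Omega(n\log n)$, for $n^{\Omega(1)}\le D\le n/6$ & \cite{CMS01}\\
\hline
Previous upper bound & $O(n\log n\log\log n)$ & \cite{DM10,CD18a,CD18b}\\
\hline
Our upper bound & $O(n\log n\log\log\log n)$ & Section~\ref{sec:broadcast}\\
\hline
\end{tabular}
\end{center}

The new bound is asymptotically smaller than all the upper bounds above whenever
$D\Delta\ge n^{1+\varepsilon}$ for a fixed $\varepsilon>0$. In particular, De Marco's
bound is not optimal. We do not close the gap entirely, and for small $D$ the
protocol of \cite{CD18a} remains faster. Like the previous near-linear protocols,
ours uses a table whose existence is proved by the probabilistic method. Besides the
source message, a transmission carries only the number of the time-slot and one
control bit.

\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the technique and defines jointly selective
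schedules. Section~\ref{sec:comb} proves that short ones exist.
Section~\ref{sec:broadcast} presents and analyses the protocols, and
Section~\ref{sec:concl} lists open problems.

\section{The technique and a new combinatorial tool: an overview}\label{sec:overview}

A family of subsets of $[N]$ is {\em $(N,k)$-selective} if each nonempty set of at most
$k$ labels meets some member in exactly one element. Such families exist with
$O(k\log(N/k))$ members \cite{KG85,CMS01}. They suffice to inform a node whose
in-neighbors all start transmitting together.

For in-neighbors that start at different times, the protocols of \cite{DM10,CD18a}
work roughly as follows. Time is divided into {\em phases}. A node of {\em age} $y$,
that is, one in its $y$-th phase of transmissions, transmits with probability
proportional to $1/y$; the random choices are fixed once and for all. A receiver is
served when the probabilities of its in-neighbors add up to a constant. Each of the
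$\log n$ dyadic ranges of ages may contribute to this sum, so the sum is uncertain by
a factor $\log n$. Hence $\log\log n$ multipliers have to be tried.

We keep these probabilities and multipliers, but we change the times at which nodes
{\em start}. A node whose first in-neighbor started $w$ phases ago may start only at a
multiple of a power of two that is at least $w/{\rm polylog}(n)$. As a result, a
constant fraction of all phases are {\em narrow} for some waiting node: the ages of
its in-neighbors are within a polylogarithmic factor of each other. They then occupy
$O(\log\log n)$ dyadic ranges, and $O(\log\log\log n)$ multipliers are enough.

Two difficulties arise. First, a node cannot observe $w$. We therefore let each
time-slot {\em mark} some starting times, and make all nodes with a marked starting
time transmit noise. Whoever receives the message in that time-slot learns that no
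in-neighbor has a marked starting time. Inferring absence from an undisturbed
transmission is the idea behind the procedure {\sc Echo} of Kowalski and Pelc
\cite{KP05} for undirected networks; here it is used without any feedback to the
senders.

Second, a few in-neighbors can now delay a node for a long time. So we cannot charge
the delay of each node to its own in-neighbors, as the earlier analyses do. We use
instead a selectivity property of many in-neighborhoods at once.

\medskip

We now give the definitions. Intervals are sets of integers. Fix $N\ge n\ge2$, and let
\begin{itemize}
\item $K$ be the least power of two with $K\ge16n$, and $H=\log K+1$;
\item $P=2^m$ be the least power of two with $P\ge24H$.
\end{itemize}
Thus $K=O(n)$, $P=O(\log n)$ and $m=O(\log\log n)$. There are $K$ phases, numbered
$0,\ldots,K-1$. The {\em age} of an integer $a\le t$ in phase $t$ is $t-a+1$.

\begin{defi}
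A {\em schedule of width $B$} has $B$ time-slots in each phase. To every time-slot
$\sigma$ of phase $t$ it assigns a set $M_\sigma\subseteq[-PK,t]$ of {\em marked}
integers and a set $F_\sigma\subseteq[N]\times[0,t]$.
\end{defi}

A {\em timed set} is a set $X\subseteq[N]\times[0,K)$. We call $a$ the {\em time} of
the member $(v,a)$, and we put $X_t=\{(v,a)\in X: a\le t\}$. The age of a member is the
age of its time.

\begin{defi}\label{def:test}
A {\em test} is a triple $(X,b,e)$, where $X$ is a nonempty timed set with least time
$s$, the integer $e\le K$ exceeds all times in $X$, and $b$ is an integer with
$-PK\le b\le s-P(e-s)$. Its {\em span} is $[s,e)$.

A schedule {\em resolves} the test if there is a time-slot $\sigma$, in a phase $t$ of
the span, such that $b\in M_\sigma$, no member of $X_t$ has its time in $M_\sigma$, and
$|X_t\cap F_\sigma|=1$.

A phase $t$ of the span is {\em narrow} for the test if, in phase $t$, the largest age in
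$X_t$ is at most $2P^5$ times the smallest.
\end{defi}

One should think of $X$ as the in-neighbors of a waiting node with their starting
times, and of $b$ as a starting time that the node still has to exclude.

\begin{defi}\label{def:joint}
A {\em system} is a timed set $V$ with $|V|\le n$, together with at most $n$ tests whose
timed sets are contained in $V$, such that each phase lies in the spans of at most $2H$
of the tests.

A schedule is {\em $(n,N)$-jointly selective} if it resolves at least one test of every
system in which at least $K/4$ phases are narrow for some test.
\end{defi}

Different phases may be narrow for different tests. It may happen that no single test
has enough narrow phases to be resolved on its own account.

\section{Combinatorial results}\label{sec:comb}

This section proves the following theorem.

\begin{thm}\label{thm:schedule}
For all $N\ge n\ge2$ there is an $(n,N)$-jointly selective schedule of width
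$O(\log N\log\log\log n)$.
\end{thm}

\subsection{A random schedule}

Let
\[
R=6m,\qquad h=\lceil\log(64m)\rceil,\qquad B=C(2h+1)\lceil\log N\rceil,
\]
where the integer $C$ is a sufficiently large absolute constant. Then $2^R=P^6$ and
$B=O(\log N\log\log\log n)$. The {\em group} of an age $y$ is $\lfloor\log_Py\rfloor$.

The time-slots are generated independently. For a time-slot $\sigma$ of phase $t$,
choose each group independently with probability $1/2$, and let $M_\sigma$ consist of
the integers in $[-PK,t]$ whose age is in a chosen group. Independently of $M_\sigma$,
toss a fair coin to declare $\sigma$ {\em local} or {\em global}. Then put the pairs
$(v,a)\in[N]\times[0,t]$ into $F_\sigma$ independently, with the following probabilities.

\begin{itemize}
\item If $\sigma$ is global, choose an {\em exponent} $i\in[-h,h]$ uniformly. The pair
$(v,a)$ has probability $\min\{1,2^i/(t-a+1)\}$.

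\item If $\sigma$ is local, choose a {\em residue} $\rho$ modulo $R$ uniformly. The pair
$(v,a)$ has probability $R/2^{j+1}$ if some $j\equiv\rho\pmod R$ with $2^j\ge R$ satisfies
\begin{equation}\label{eq:block}
\lfloor t/2^j\rfloor-\lfloor a/2^j\rfloor=2 ,
\end{equation}
and it is left out otherwise.
\end{itemize}

\noindent Equation (\ref{eq:block}) implies
\begin{equation}\label{eq:range}
2^j<t-a<3\cdot2^j ,
\end{equation}
so at most one $j$ in each residue class satisfies it. We use three elementary facts.

\begin{description}
\item[(F1)] If independent events have probabilities with sum $x\le1/2$, then exactly one
of them occurs with probability at least $x(1-x)\ge x/2$.

\item[(F2)] Let $1\le z\le z'\le P^6z$, and let $b\ge-PK$ have age at least $Pz'$ in phase
$t$. With probability at least $2^{-8}$, a given time-slot of phase $t$ marks $b$ and
marks no integer with age in $[z,z']$. Indeed, $[z,z']$ meets at most seven groups, and
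the age of $b$ is in none of them.

\item[(F3)] If $t$ is in the span $[s,e)$ of a test $(X,b,e)$, then
$t-b+1>P(e-s)\ge P(t-s+1)$.
\end{description}

\subsection{The load of a narrow phase}

The {\em load} of a timed set $X$ in phase $t$ is
\[
\Lambda(X,t)=\sum_{(v,a)\in X_t}\frac1{t-a+1}.
\]
We confine the load in narrow phases to a range whose endpoints have ratio $O(m^2)$.
The lower bound comes from the local time-slots. They act as a selective family for the
youngest members of $X$, with no interference from the others.

\begin{lem}\label{lem:low}
With probability at least $3/4$, the following holds. If a test $(X,b,e)$ is not
resolved and phase $t$ is narrow for it, then $\Lambda(X,t)\ge1/(42m)$.
\end{lem}

\proof
A {\em local instance} consists of
\begin{itemize}
\item an integer $j$ with $2^j\ge R$, and intervals $I=[q2^j,(q+1)2^j)$ and
$I'=[(q+2)2^j,(q+3)2^j)$ contained in $[0,K)$, where $q$ is an integer;
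\item a timed set $Y$ with all its times in $I$ and $1\le|Y|\le2^j/R$;
\item integers $s,b\in[-PK,K)$ such that every $t'\in I'$ satisfies
$2^j\le t'-s+1\le P^62^j$ and $t'-b+1\ge P(t'-s+1)$.
\end{itemize}
A time-slot $\sigma$ of a phase $t'\in I'$ is {\em good} for the instance if it is local
with residue $j\bmod R$, it marks $b$, it marks no integer with age in $[2^j,t'-s+1]$,
and $|Y\cap F_\sigma|=1$.

In a local time-slot of $I'$ with that residue, the members of $Y$ have total probability
$|Y|R/2^{j+1}\le1/2$. By (F1) and (F2), $\sigma$ is good with probability at least
\[
\frac1{2R}\cdot2^{-8}\cdot\frac{|Y|R}{2^{j+2}}=\frac{|Y|}{2^{j+11}} .
\]
The phases of $I'$ contain $2^jB$ time-slots, so none of them is good with probability at
most $\exp(-|Y|B/2^{11})$. The number of instances with $|Y|=k$ is at most
$HK(NK)^k(2PK)^2\le N^{c_1k}$, for an absolute constant $c_1$. For $C$ large enough,
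\[
\sum_{k\ge1}N^{c_1k}\exp(-kB/2^{11})\le1/4 .
\]
Assume from now on that every local instance has a good time-slot.

Let $(X,b,e)$ be an unresolved test with span $[s,e)$, and let $t$ be narrow for it. Let
$a^*$ be the largest time in $X_t$, and let $y=t-a^*+1$. If $y\le6R$, then
$\Lambda(X,t)\ge1/y\ge1/(36m)$ and we are done.

Otherwise choose $j$ with $3\cdot2^j\le y<6\cdot2^j$, so that $2^j>R$. Define $I$ and $I'$
as above with $q=\lfloor a^*/2^j\rfloor$. Let $Y$ consist of the members of $X_t$ with
time in $I$; it is nonempty. Every $t'\in I'$ satisfies
\[
a^*+2^j<t'\le a^*+3\cdot2^j-1\le t .
\]
Hence $I'$ lies in the span and $X_{t'}=X_t$. Since $t$ is narrow, every $(v,a)\in X_t$
satisfies
\begin{equation}\label{eq:ages}
2^j<t'-a<t'-s+1\le2P^5y<12P^52^j\le P^62^j=2^{j+R}.
\end{equation}

Suppose that $|Y|\le2^j/R$. By (\ref{eq:ages}) and (F3) we have a local instance. Let
$\sigma$ be a good time-slot for it. Then $\sigma$ marks $b$ and, by (\ref{eq:ages}), it
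marks no time of $X_t$.

Consider a member $(v,a)$ of $X_t\cap F_\sigma$. It satisfies (\ref{eq:block}), in the
phase of $\sigma$, for some $j'\equiv j\pmod R$. Comparing (\ref{eq:range}) with
(\ref{eq:ages}) excludes both $j'\ge j+R$ and $j'\le j-R$. So $j'=j$, which means that
$a\in I$. Thus $X_t\cap F_\sigma=Y\cap F_\sigma$ is a singleton and the test is resolved,
a contradiction.

Therefore $|Y|>2^j/R$. In phase $t$ every member of $Y$ has age less than
$y+2^j<7\cdot2^j$. It follows that $\Lambda(X,t)>1/(7R)=1/(42m)$.
\eproof

The upper bound does not depend on the schedule. Its first step is the usual proof of the
one-sided Hardy--Littlewood maximal inequality.

\begin{lem}\label{lem:high}
In every system, all phases $t$ except at most $n$ have the following property: if $t$ is
narrow for a test $(X,b,e)$ of the system, then $\Lambda(X,t)\le16m$.
\end{lem}

\proof
Call $t$ {\em crowded} if, for some integer $z\ge1$, more than $z$ members of $V$ have
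their time in $(t-z,t]$. Take the last crowded phase $t_1$, with a witness $z_1$. Then
take the last crowded phase $t_2\le t_1-z_1$, with a witness $z_2$, and so on. The
intervals $(t_l-z_l,t_l]$ are disjoint and contain all crowded phases. Each contains the
times of more members of $V$ than its length. So at most $n$ phases are crowded.

Let $t$ be narrow for $(X,b,e)$ and not crowded, and let $y$ be the smallest age in $X_t$.
For each $l\ge0$, at most $2^{l+1}y$ members of $V$ have age in $[2^ly,2^{l+1}y)$, and
together they contribute at most $2$ to the load. All ages in $X_t$ are at most
$2^{5m+1}y$, so only $l=0,\ldots,5m+1$ occur. Hence $\Lambda(X,t)\le10m+4\le16m$.
\eproof

\subsection{Jointly selective schedules}

Call a phase $t$ {\em balanced} for a test $(X,b,e)$ if it is narrow for the test and
$1/(42m)\le\Lambda(X,t)\le16m$. This notion does not depend on the schedule. The next
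lemma uses the fact that a whole system can be described with $O(n\log N)$ bits, although
a member of $V$ may occur in $\Theta(\log n)$ tests.

\begin{lem}\label{lem:union}
With probability at least $3/4$, the schedule resolves a test of every system in which at
least $K/8$ phases are balanced for some test.
\end{lem}

\proof
Fix such a system, and let phase $t$ be balanced for its test $(X,b,e)$, with span
$[s,e)$. Let $i$ be the integer with $1/4<2^i\Lambda(X,t)\le1/2$. Then
$1/(64m)<2^i\le21m$, so $|i|\le h$.

A time-slot $\sigma$ of phase $t$ is global with exponent $i$ with probability
$1/(2(2h+1))$. Given this, $|X_t\cap F_\sigma|=1$ with probability at least $1/8$, by
(F1). Now apply (F2) with $z$ the smallest age in $X_t$ and $z'=t-s+1$; narrowness and
(F3) give its hypotheses. Independently of $F_\sigma$, with probability at least $2^{-8}$,
$\sigma$ marks $b$ and no time of $X_t$. So $\sigma$ resolves the test with probability at
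least $2^{-12}/(2h+1)$.

Choose one such test for each of $K/8$ balanced phases. The time-slots are independent,
so the probability that no test is resolved is at most
\[
\exp\left(-\frac K8\cdot\frac{B}{2^{12}(2h+1)}\right)
\le\exp\left(-\frac{Cn\log N}{2^{11}}\right).
\]

It remains to count the systems. There are at most $(NK+1)^n$ choices of $V$, and at most
$(2PK^3+1)^n$ choices of the list of triples $(s,e,b)$. Given these, the timed sets are
determined by one bit for each pair formed by a member of $V$ and a test whose span
contains the time of that member. There are at most $2Hn$ such pairs. As $2^H=2K$, the
number of systems is at most
\[
(NK+1)^n\,(2PK^3+1)^n\,(2K)^{2n}\le N^{c_2n}
\]
for an absolute constant $c_2$. For $C$ large enough, the union bound proves the lemma.
\eproof

\noindent{\bf Proof of Theorem~\ref{thm:schedule}.}
Fix a schedule with the properties in Lemmas~\ref{lem:low} and~\ref{lem:union}. Consider a
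system in which at least $K/4$ phases are narrow for some test, and suppose that none of
its tests is resolved. By Lemmas~\ref{lem:low} and~\ref{lem:high}, at least
$K/4-n\ge K/8$ phases are balanced for some test. This contradicts Lemma~\ref{lem:union}.
\eproof

\section{Broadcast operations}\label{sec:broadcast}

We first assume that the nodes know $n$ and $N$, and then remove this assumption.

\subsection{The upper bound}

For a positive integer $t$, let $\lambda(t)$ be the largest power of two that divides $t$.

\medskip
\noindent{\bf Description of Protocol $\wb(n,N)$.}
The nodes share a fixed schedule given by Theorem~\ref{thm:schedule}. There are two kinds
of transmission, distinguished by one bit. A {\em message} contains the source message and
the number of the time-slot. {\em Noise} is ignored by whoever receives it. The source
{\em starts} at time $0$. Every other node listens until it starts.

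\begin{enumerate}
\item When a node that has not started receives a message in a time-slot $\sigma$, it
{\em crosses out} all the integers in $M_\sigma$.

\item At the beginning of phase $t$, for $1\le t<K$, such a node {\em starts at time $t$}
if it has received a message and has crossed out every integer $b$ with
\[
0\le b<t-P^3\lambda(t).
\]

\item A node $v$ that started at time $a$ acts as follows in each time-slot $\sigma$ of the
phases $a,\ldots,K-1$. If $a\in M_\sigma$, it transmits noise. If $a\notin M_\sigma$ and
$(v,a)\in F_\sigma$, it transmits a message. Otherwise it is silent.
\end{enumerate}

\noindent All nodes stop after phase $K-1$. The protocol is deterministic and
non-spontaneous.

\begin{thm}\label{thm:main}
Protocol $\wb(n,N)$ completes broadcasting and terminates in $O(n\log N\log\log\log n)$
time-slots on every directed network with at most $n$ nodes and labels in $[N]$. The same
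holds if several sources with the same message start at time $0$ and every node is
reachable from one of them.
\end{thm}

\proof
The protocol lasts $KB=O(n\log N\log\log\log n)$ time-slots, so it suffices to show that
every node starts. Suppose not. We extract from the execution a system that violates
Definition~\ref{def:joint}.

Let $a(v)$ be the time at which $v$ starts, and put $a(v)=K$ if it never does. Call a node
$u$ {\em waiting} if some in-neighbor $v$ has $a(v)<a(u)$. For a waiting node $u$ put
\[
s(u)=\min\{a(v): v\mbox{ is an in-neighbor of }u\},\qquad w(u)=a(u)-s(u).
\]
The interval $[s(u),a(u))$ is the {\em window} of $u$.

Every node with $0<a(u)<K$ is waiting, since it received a message before phase $a(u)$.
Some node with $a(u)=K$ is waiting as well: take the first such node on a path from a
source to a node that never starts.

\begin{quote}
{\bf Claim 1.} {\em Every waiting node $u$ satisfies $w(u)\le P^3\lambda(a(u))$.}

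\proof
If $a(u)=K$, then $w(u)\le K=\lambda(K)$. Let $a(u)<K$. A time-slot that marks $s(u)$
belongs to a phase $t\ge s(u)$, and so an in-neighbor of $u$ transmits noise in it. Thus
$u$ receives no message in such a time-slot and never crosses out $s(u)$. Since
$s(u)\ge0$, Rule~2 gives $s(u)\ge a(u)-P^3\lambda(a(u))$.
\end{quote}

Next we show that every window, apart from a short final part, is the span of an
unresolved test.

\begin{quote}
{\bf Claim 2.} {\em For every waiting node $u$ there is $e(u)\in[s(u),a(u))$ with
$a(u)-e(u)\le1+w(u)/P$ and with the following property. If $e(u)>s(u)$, then there is an
unresolved test with span $[s(u),e(u))$ and timed set
\[
X(u)=\{(v,a(v)): v\mbox{ is an in-neighbor of }u,\ a(v)<e(u)\}.
\]}

\proof
Write $s=s(u)$ and $w=w(u)$. Let $\ell$ be the largest power of two not exceeding
$\max\{1,w/P\}$. Then $w/(2P)<\ell\le w$. Let $e=e(u)$ be the largest multiple of $\ell$
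smaller than $a(u)$. We have $a(u)-e\le\ell\le1+w/P$ and $e\ge s$.

Assume that $e>s$. Then $1\le e<K$, and $u$ does not start at time $e$ or earlier. If $u$
receives no message before phase $e$, put $b=s-Pw$. Otherwise, by Rule~2, there is an
integer $b\ge0$ that $u$ has not crossed out before phase $e$ and that satisfies
\[
b<e-P^3\lambda(e)\le e-P^3\ell<s+w-P^2w/2\le s-Pw .
\]
In both cases $-PK\le b\le s-P(e-s)$, so $(X(u),b,e)$ is a test with span $[s,e)$.

Suppose that a time-slot resolves it. In that time-slot no in-neighbor of $u$ transmits
noise, exactly one transmits a message, and $u$ is listening. So $u$ receives a message
and crosses out $b$ before phase $e$. This is impossible in either case.
\end{quote}

Let $0=t_0<t_1<\cdots<t_r=K$ be the distinct values of $a(\cdot)$. The intervals
$[t_{l-1},t_l)$ are called {\em gaps}; they partition the phases. For each gap choose as
its {\em owner} a waiting node $u$ with $a(u)=t_l$. Since $s(u)$ is one of
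$t_0,\ldots,t_{l-1}$, the window of the owner contains the gap.

Call the gap $G=[t_{l-1},t_l)$ {\em small} if $|G|<\lambda(t_l)/P$, and {\em large}
otherwise. For each $j\in[0,H)$, at most $K/2^j$ integers $t\in[1,K]$ have
$\lambda(t)=2^j$. Therefore
\begin{equation}\label{eq:small}
\sum_{G\ {\rm small}}|G|\le\frac1P\sum_{t=1}^K\lambda(t)\le\frac{HK}P .
\end{equation}
The {\em class} of a large gap $G$ is $c=\lfloor\log_P|G|\rfloor\in[0,H)$. By Claim~1, its
owner $u$ satisfies
\begin{equation}\label{eq:window}
w(u)\le P^3\lambda(a(u))\le P^4|G|<P^{c+5}.
\end{equation}

For each class $c$, choose among the owners of the large gaps of class $c$ an
inclusion-minimal set $U_c$ whose windows cover all these gaps. If three intervals share a
point, one of them is contained in the union of the other two. So each phase lies in the
windows of at most two nodes of $U_c$, and of at most $2H$ nodes of $U=\bigcup_cU_c$. In
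particular $\sum_{u\in U}w(u)\le2HK$, and Claim~2 gives
\begin{equation}\label{eq:ends}
\sum_{u\in U}\big(a(u)-e(u)\big)\le n+\frac{2HK}P .
\end{equation}

Let $V=\{(v,a(v)):a(v)<K\}$, and take the test of Claim~2 for each $u\in U$ with
$e(u)>s(u)$. There are at most $n$ such tests, and each span is contained in the
corresponding window. So this is a system, and none of its tests is resolved.

\begin{quote}
{\bf Claim 3.} {\em At least $K/4$ phases are narrow for some test of this system.}

\proof
Discard the phases of the small gaps, the phases in $[e(u),a(u))$ for every $u\in U$, and
the first $\lfloor|G|/2\rfloor$ phases of every large gap $G$. By (\ref{eq:small}) and
(\ref{eq:ends}), and since $P\ge24H$ and $K\ge16n$, the number of discarded phases is at
most
\[
\frac{3HK}P+n+\frac K2\le\frac K8+\frac K{16}+\frac K2<\frac{3K}4 .
\]
Let $t$ be a remaining phase. It lies in a large gap $G=[t_{l-1},t_l)$, say of class $c$,
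and hence in the window of some $u\in U_c$. As $t$ was not discarded, $s(u)\le t<e(u)$.
So $t$ is in the span of the test of $u$.

No node starts at a time in $(t_{l-1},t]$. Hence every age in $X(u)_t$ is at least
$t-t_{l-1}+1>|G|/2\ge P^c/2$. By (\ref{eq:window}), every such age is at most
$w(u)<P^{c+5}$. Thus $t$ is narrow for the test of $u$.
\end{quote}

Claim~3 contradicts the joint selectivity of the schedule. So every node starts, and in
particular every node receives the source message.
\eproof

\subsection{Unknown size and leader election}

\begin{thm}\label{thm:blind}
Fix a positive integer $d$. There is a deterministic non-spontaneous protocol, in which
the nodes know none of $n$, $D$ and $\Delta$, that completes broadcasting in
$O(n\log n\log\log\log n)$ time-slots on every $n$-node network with labels in $[n^d]$.
\end{thm}

\proof
For $i=1,2,\ldots$, round $i$ is a fresh execution of $\wb(2^i,2^{di})$ from the source.
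Nodes with labels above $2^{di}$ stay silent in this round. Messages carry the number of
the time-slot counted from the beginning of round~1, which determines the round and the
position within it.

By Theorem~\ref{thm:main}, broadcasting is complete by the end of round
$\lceil\log n\rceil$. Round $i$ takes $O(2^ii\log\log i)$ time-slots, and summing over
$i\le\lceil\log n\rceil$ gives the bound.
\eproof

For labels in $[n]$, we may run this protocol in the even time-slots and the protocol of
\cite{CMS01} in the odd ones. Still without knowledge of any parameter, the completion
time is then
\[
O\big(\min\{\,n\log n\log\log\log n,\ D\Delta\log(n/\Delta)\log^{1+\alpha}n\,\}\big).
\]

Finally, we apply the binary search of \cite{CGR02}. For $N=n$, the next bound improves
the worst-case bound $O(n\log^2n\log\log n)$ of \cite{CD18a}.

\begin{cor}\label{cor:leader}
In a strongly connected network whose nodes know $n$ and $N$ and all begin in time-slot
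$0$, a leader can be elected deterministically in $O(n\log^2N\log\log\log n)$ time-slots.
\end{cor}

\proof
The nodes determine the largest label one bit at a time, from the most significant bit.
For each bit they run $\wb(n,N)$. The sources are the nodes whose labels begin with the
prefix found so far followed by a $1$. If there is a source, every node gets the message,
by Theorem~\ref{thm:main}. If there is none, nobody transmits. In both cases all nodes
learn the next bit.
\eproof

\section{Conclusions and open problems}\label{sec:concl}

Letting informed nodes postpone their transmissions brings deterministic broadcasting
within a factor $O(\log\log\log n)$ of the lower bound of \cite{CMS01} for
$D=n^{\Omega(1)}$.

The main open question is whether this factor can be removed. In our proof it has a single
origin. The load of a narrow phase is confined only to a range of ratio
$O((\log\log n)^2)$, and the schedule tries every power of two in that range.

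A second question is whether $O(n\log D\log\log\log D)$ time-slots suffice for all $D$. Our
analysis counts the starting times of all nodes instead of following a shortest path, so it
gains nothing from a small eccentricity.

Finally, it would be useful to construct jointly selective schedules of small width
explicitly.

\end{document}
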